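\documentclass[10pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage[all]{xy}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\N}{{\boldsymbol{\mathsf N}}}
\newcommand{\Z}{{\boldsymbol{\mathsf Z}}}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Hom}{Hom}

\newcommand*{\head}[1]{\subsubsection*{\mathversion{bold}#1}}
\newcommand*{\subhead}[1]
 {\par\addvspace\medskipamount
  \noindent{\mathversion{bold}\bfseries\itshape #1\/}}
\newenvironment{claim}[1][]
 {\begin{trivlist}\item[\hskip\labelsep{\bfseries #1}]\itshape}
 {\end{trivlist}}
\newenvironment{demo}[1][]
 {\begin{trivlist}\item[\hskip\labelsep{\itshape #1}]}
 {\end{trivlist}}

\begin{document}

\title{\large\bfseries Finite-degree invariants and Kan complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
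We give a short proof of Podkorytov's theorem that non-homotopic maps
from a connected compact CW-complex to a nilpotent space of finite
type are separated by an invariant of finite degree.
\end{abstract}


\head{\S~1. Introduction}

Spaces, simplicial sets, maps, and homotopies are pointed; a
CW-complex is based at a vertex. We write $\N$ for the set of
non-negative integers and $\Z_p$ for the field $\Z/p\Z$, $p$ a prime.
A {\it $p$-finite\/} group is a finite $p$-group. A map
$h\colon Y\to Y'$ induces the function $h_\#\colon[X,Y]\to[X,Y']$.

\subhead{The degree.}
An {\it invariant\/} is a function $f\colon[X,Y]\to V$ with values in
an abelian group. Let $C_0(X)$ be the free abelian group on the points
of $X$, and let $a^r\colon X^r\to Y^r$ be the $r$th Cartesian power of
a map $a\colon X\to Y$. Following \cite{Pod}, we write $\Deg f\le r$
if some homomorphism
$$
l\colon\Hom(C_0(X^r),C_0(Y^r))\to V
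$$
sends $C_0(a^r)$ to $f([a])$ for every map $a$. If this holds for some
$r\in\N$, then $f$ has {\it finite degree}.

\subhead{The theorems.}
We reprove the two main results of Podkorytov's paper \cite{Pod}.

\begin{claim}[1.1. Theorem.]
Suppose that $X$ and $Y$ are connected CW-complexes, $X$ is compact,
$Y$ is nilpotent, and the groups $\pi_q(Y)$ are finitely generated.
Then any two distinct classes $u_1,u_2\in[X,Y]$ are separated by a
finite-degree invariant $[X,Y]\to\Z_p$ for a suitable prime $p$.
\end{claim}

\begin{claim}[1.2. Theorem.]
Suppose that $X$ and $Y$ are CW-complexes, $X$ is compact, $Y$ is
connected, and the groups $\pi_q(Y)$ are $p$-finite for a prime $p$.
Then all invariants $[X,Y]\to\Z_p$ are of finite degree.
\end{claim}

\subhead{The method.}
It is enough to treat finite sets $A$ of maps $X\to Y$, provided that
the bound on the degree does not depend on $A$. Let $L$ and $T$ be
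simplicial models of $X$ and $Y$. Together, the maps of $A$ form a map
$|L|\to|T^A|$. Their coincidences are recorded by the fact that it
lands in a certain union of diagonals. To make it simplicial within
this union, one has to subdivide $L$, and the subdivision depends on
$A$. This is the main difficulty.

We enlarge the union of diagonals to a {\it Kan\/} complex whose
simplices, viewed as functions on $A$, still have bounded degree
(Lemma~4.1). It is obtained from the Postnikov tower of $T^A$ just by
shrinking the coefficient groups. A map to a Kan complex can be made
simplicial on $L$ itself, and the bound follows by counting the
simplices of $L$.

\subhead{Earlier work.}
In \cite{Pod}, the domain is subdivided, and maps are then carried
back to the initial model by polynomial extension operators. This
requires gentle functions, keys of squares, quasisimplicial maps,
harmonic cofibrations, and a comparison of two filtrations of a group
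algebra \cite[\S\S~3--9]{Pod}. We need none of these and use no lemma
proved in \cite{Pod}. We do owe several ideas to that paper: the union
of diagonals (its Lemma~8.2); the Postnikov induction in which a
$k$-invariant is controlled through simplices of one dimension (its
Lemmas 5.1 and 6.1); the use of polynomiality and linear algebra over
$\Z_p$ (its \S\S~3, 10); and the passage from nilpotent to $p$-finite
targets by a theorem of Bousfield and Kan (its \S~11). That theorem,
stated in 6.1 below, is the only result we quote beyond textbook
homotopy theory.

Another route to Theorem~1.2, through Shipley's convergence theorem
\cite{Shi}, is suggested in \cite[\S~1]{Pod}; cf.\
\cite[Theorem~0.3]{PodH}. Our argument involves no spectral sequences.


\head{\S~2. Preliminaries}

Everything in this section is standard. For a finite (unpointed) set
$A$, the superscript $A$ denotes the Cartesian power. We use two
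properties of geometric realization \cite[\S\S~14, 16]{May}.
\begin{itemize}
\item[(R1)]
If a simplicial set $T$ is countable, the natural map
$|T^A|\to|T|^A$ is a homeomorphism.
\item[(R2)]
If $L$ is a simplicial set and $P$ is a Kan complex, every map
$|L|\to|P|$ is homotopic to the realization of a simplicial map
$L\to P$.
\end{itemize}

\subhead{Towers.}
For an abelian group $V$ and $n\ge1$, the normalized cochains and
cocycles of the standard simplices form simplicial abelian groups
$E(V,n)$ and $K(V,n+1)$:
$$
E(V,n)_q=C^n(\Delta^q;V),
\qquad
K(V,n+1)_q=Z^{n+1}(\Delta^q;V).
$$
The first is contractible and the second is an Eilenberg--MacLane
complex. The coboundary $\delta\colon E(V,n)\to K(V,n+1)$ is a
surjective simplicial homomorphism, hence a Kan fibration
\cite[\S\S~18, 23]{May}.

Fix a prime $p$. We define {\it $p$-towers\/} inductively. The point
is a $p$-tower. If $\bar T$ is a $p$-tower, $n\ge1$, and
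$k\colon\bar T\to K(\Z_p,n+1)$ is a simplicial map, then the
simplicial set
\begin{equation}\label{step}
T=\{\,(t,c)\in\bar T\times E(\Z_p,n):k(t)=\delta c\,\}
\end{equation}
is a $p$-tower. A $p$-tower has finitely many simplices in each
dimension.

\begin{claim}[2.1. Lemma.]
For $X$ and $Y$ as in Theorem~1.2, there are a $p$-tower $T$ and a map
$h\colon Y\to|T|$ such that $h_\#\colon[X,Y]\to[X,|T|]$ is bijective.
\end{claim}

\begin{demo}[Proof.]
Kill the groups $\pi_q(Y)$, $q>\dim X$, by attaching cells of
dimension greater than $\dim X+1$. This does not change $[X,Y]$. We
show that now $Y\simeq|T|$ for a $p$-tower $T$, by induction on the
product of the orders of the homotopy groups.

If they are all trivial, take the point. Otherwise, let $\pi_n(Y)$ be
the last non-trivial one. As a finite $p$-group acted on by the finite
$p$-group $\pi_1(Y)$, it has a pointwise fixed subgroup $C$ of order
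$p$. Killing $C$ and the homotopy groups above dimension $n$, we get a
CW-complex $\bar Y\supseteq Y$. Since $\pi_1(Y)$ acts trivially on
$\pi_{n+1}(\bar Y,Y)\cong C$, the space $Y$ is equivalent to the
homotopy fibre of a map $\bar Y\to|K(\Z_p,n+1)|$
\cite[Lemma~4.70]{Hat}. By induction and (R2), we may replace this map
by $|k|$, where $k\colon\bar T\to K(\Z_p,n+1)$ is a simplicial map of
a $p$-tower. The homotopy fibre of $k$ is \eqref{step}.
\qed
\end{demo}


\head{\S~3. The weight of a family}

Let $X$ and $Y$ be spaces and $A$ be a non-empty finite set of maps
$X\to Y$. A {\it family\/} in a set $S$ is an element
$s=(s_a)_{a\in A}$ of $S^A$. A family $s$ {\it determines\/} a family
$s'$ if $s_a=s_b$ implies $s'_a=s'_b$, that is, if $s'_a$ is a
function of $s_a$.

The families in $\Z_p$ form the ring $\Z_p^A$. For $r\in\N$, let
$F_r\subseteq\Z_p^A$ be the linear span of the families
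$$
\big(\phi(a(x_1),\dotsc,a(x_r))\big)_{a\in A},
$$
where $x_1,\dotsc,x_r\in X$ and $\phi\colon Y^r\to\Z_p$ is any
function. By this definition,
$$
1\in F_0\subseteq F_1\subseteq\dotso,
\qquad
F_rF_{r'}\subseteq F_{r+r'}.
$$
The {\it weight\/} $w(s)$ of a family $s$ is the infimum of those $r$
for which $F_r$ contains all families in $\Z_p$ determined by $s$.
For example, a family determined by $(a(x))_{a\in A}$, where $x\in X$,
has weight at most $1$.

\begin{claim}[3.1. Lemma.]
{\rm(a)} If families $s^1,\dotsc,s^j$ jointly determine a family $s$,
then $w(s)\le w(s^1)+\dotsb+w(s^j)$.

{\rm(b)} If $c\in F_m$, then $w(c)\le(p-1)m$.
\end{claim}

\begin{demo}[Proof.]
(a) A family in $\Z_p$ determined by $s$ is a linear combination of
products $\chi_1\dotsm\chi_j$, where $\chi_i$ is the indicator of a
level set of $s^i$. Each $\chi_i$ is determined by $s^i$ and so lies
in $F_{w(s^i)}$.

(b) Every function $\Z_p\to\Z_p$ is a polynomial of degree at most
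$p-1$.
\qed
\end{demo}

\begin{claim}[3.2. Lemma.]
Let $f\colon[X,Y]\to\Z_p$ be an invariant and $r\in\N$. If
$(f([a]))_{a\in A}\in F_r$ for every $A$, then $\Deg f\le r$.
\end{claim}

\begin{demo}[Proof.]
Put $H=\Hom(C_0(X^r),C_0(Y^r))$. We seek a linear functional on the
vector space $H/pH$ that sends the class of each $C_0(a^r)$ to
$f([a])$. It exists if every relation
$$
\sum_{a\in A}v_aC_0(a^r)\in pH
\qquad
(A\text{ finite},\ v_a\in\Z)
$$
implies $\sum v_af([a])=0$. Evaluate such a relation at a point
$x\in X^r$ and apply the linear extension of a function
$\phi\colon Y^r\to\Z_p$. This gives $\sum v_a\phi(a^r(x))=0$. Hence
$\sum v_ac_a=0$ for all $c\in F_r$, in particular for $c_a=f([a])$.
\qed
\end{demo}


\head{\S~4. A Kan complex of bounded weight}

A $q$-simplex of $T^A$ is a family in $T_q$ and thus has a weight.

\begin{claim}[4.1. Lemma.]
For every $p$-tower $T$, there are numbers $d_0,d_1,\dotsc\in\N$ with
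the following property. For any $X$, $Y$, and $A$ as in \S~3, there is
a Kan complex $P\subseteq T^A$ such that
\begin{itemize}
\item[\rm(i)] every simplex of $T^A$ of weight at most $1$ lies in $P$;
\item[\rm(ii)] every $q$-simplex of $P$ has weight at most $d_q$.
\end{itemize}
\end{claim}

\begin{demo}[Proof.]
If $T$ is the point, put $d_q=0$ and $P=T^A$. Let $T$ be given by
\eqref{step}, and let $\bar d_q$ and $\bar P\subseteq\bar T^A$ be
provided by induction. Put
$$
m=\max(1,\bar d_{n+1}),
\qquad
d_q=\bar d_q+(p-1)m\binom{q+1}{n+1}.
$$
These numbers depend only on the tower.

A family of cochains with coefficients in $\Z_p$ is a cochain with
coefficients in $\Z_p^A$. So we have the simplicial map
$k^A\colon\bar T^A\to K(\Z_p^A,n+1)$, and
$$
T^A=\{\,(t,c)\in\bar T^A\times E(\Z_p^A,n):k^A(t)=\delta c\,\}.
$$
Take $t\in\bar P_q$. Since $k$ is simplicial, the value of the cocycle
$k^A(t)$ on an $(n+1)$-dimensional face of $\Delta^q$ is a family
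determined by the corresponding face of $t$. That face lies in
$\bar P_{n+1}$ and has weight at most $m$. Hence the value belongs to
$F_m$. Thus $k^A$ takes $\bar P$ to $K(F_m,n+1)$, and we can define
$P\subseteq T^A$ by the Cartesian square
$$
\xymatrix{
P \ar[rr] \ar[d] && E(F_m,n) \ar[d]^-{\delta} \\
\bar P \ar[rr]^-{k^A} && K(F_m,n+1).
}
$$
Since $\delta$ is a Kan fibration and $\bar P$ is a Kan complex, $P$
is a Kan complex.

(i) Let a simplex $(t,c)$ of $T^A$ have weight at most $1$. It
determines $t$ and each value of the cochain $c$. So $t$ lies in
$\bar P$, and the values of $c$ lie in $F_1\subseteq F_m$. Thus
$(t,c)$ lies in $P$.

(ii) A simplex $(t,c)\in P_q$ is determined by $t\in\bar P_q$ together
with the values of $c$ on the $\binom{q+1}{n+1}$ faces of $\Delta^q$
of dimension $n$. These values lie in $F_m$. By Lemma~3.1, the weight
of $(t,c)$ is at most $d_q$.
\qed
\end{demo}


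\head{\S~5. Invariants that factor through a tower}

\begin{claim}[5.1.]
Let $X$ be a compact CW-complex, $T$ be a $p$-tower, and
$h\colon Y\to|T|$ be a map from any space. Then, for every function
$g\colon[X,|T|]\to\Z_p$, the invariant
$f=g\circ h_\#\colon[X,Y]\to\Z_p$ has finite degree.
\end{claim}

\begin{demo}[Proof.]
Choose a homotopy equivalence $e\colon|L|\to X$, where $L$ is a
simplicial set whose set $\Sigma$ of non-degenerate simplices is
finite \cite[Theorem~2C.5 and Proposition~0.19]{Hat}. With the numbers
$d_q$ of Lemma~4.1, put
$$
r=\sum_{\sigma\in\Sigma}d_{\dim\sigma}.
$$
Take a non-empty finite set $A$ of maps $X\to Y$. By Lemma~3.2, we
only have to check that $(f([a]))_{a\in A}\in F_r$.

Let $P\subseteq T^A$ be given by Lemma~4.1. By (R1), we have the map
$$
G\colon X\to|T|^A=|T^A|,
\qquad
x\mapsto\big(h(a(x))\big)_{a\in A}.
$$
Its image lies in $|P|$. Indeed, take $x\in X$ and put
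$B=\{\,a(x):a\in A\,\}$. The surjection $A\to B$, $a\mapsto a(x)$,
embeds $T^B$ in $T^A$ as a diagonal, and $G(x)\in|T|^B=|T^B|$. The
simplices of this diagonal are determined by $(a(x))_{a\in A}$, so
they have weight at most $1$. By (i), $T^B\subseteq P$.

By (R2), the map $G\circ e\colon|L|\to|P|$ is homotopic to $|b|$ for
some simplicial map $b\colon L\to P$. The components
$b_a\colon L\to T$ of $b$ satisfy
$$
[\,|b_a|\,]=[h\circ a\circ e],
\qquad
a\in A.
$$
As $e$ is a homotopy equivalence, $b_a=b_{a'}$ implies
$[h\circ a]=[h\circ a']$ and hence $f([a])=f([a'])$. Therefore the
family $(f([a]))_{a\in A}$ is jointly determined by the simplices
$b(\sigma)$, $\sigma\in\Sigma$, of $P$. By (ii) and Lemma~3.1(a), its
weight is at most $r$. In particular, it lies in $F_r$.
\qed
\end{demo}


\head{\S~6. Deducing the theorems from claim~5.1}

\subhead{Proof of Theorem~1.2.}
Take $h\colon Y\to|T|$ from Lemma~2.1. Since $h_\#$ is bijective,
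every invariant $[X,Y]\to\Z_p$ has the form $g\circ h_\#$, and
claim~5.1 applies.
\qed

\begin{claim}[6.1. Theorem
 {\normalfont(Bousfield--Kan \cite[Ch.~VI, Proposition~8.6]{BouKan})}.]
For $X$, $Y$, $u_1$, and $u_2$ as in Theorem~1.1, one can find a prime
$p$ and a map $j$ of $Y$ to a connected CW-complex $Y'$ with
$p$-finite homotopy groups such that $j_\#(u_1)\ne j_\#(u_2)$.
\qed
\end{claim}

\subhead{Proof of Theorem~1.1.}
Take $p$ and $j\colon Y\to Y'$ from Theorem~6.1. Composing $j$ with
the map that Lemma~2.1 gives for $Y'$, we get a $p$-tower $T$ and a
map $h\colon Y\to|T|$ with $h_\#(u_1)\ne h_\#(u_2)$. Let
$g\colon[X,|T|]\to\Z_p$ be the indicator of the class $h_\#(u_1)$. The
invariant $g\circ h_\#$ separates $u_1$ from $u_2$, and its degree is
finite by claim~5.1.
\qed


\end{document}
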